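# Optimal Orlicz domains in Sobolev embeddings with arbitrary targets and Frostman measures of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when there is a largest Orlicz space $L^A(\Omega)$ such that $W^mL^A(\Omega)\hookrightarrow Y(\overline\Omega,\mu)$. The target $Y$ is any rearrangement-invariant space, and $\mu$ is a Frostman measure of any dimension $d\in(0,n]$ with positive lower density on a set of positive measure. Earlier answers required $d\ge n-m$. For $d<n-m$ we prove a necessary and sufficient reduction principle, which also yields the optimal rearrangement-invariant domain and target spaces.

## 1. Introduction and main results

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, let $1\le m<n$, and let $Y$ be a rearrangement-invariant (r.i.) space. We ask whether some Orlicz space $L^A$ is largest among those for which
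$$W^mL^A(\Omega)\hookrightarrow Y(\overline\Omega,\mu).$$
Here $\mu$ is a Borel probability measure on $\overline\Omega$ such that, for some $d\in(0,n]$,
$$\mu(\mathbb B(x,r))\le C_0r^d,\qquad x\in\mathbb R^n,\ r>0,\tag{F}$$
where $\mathbb B(x,r)$ is a closed ball. Ordinary Sobolev embeddings, boundary traces and traces on submanifolds are special cases.

For Lebesgue measure and $Y=L^\infty$, Cianchi and Pick [7] showed that no largest space exists. Musil [14, Theorem A] settled the question for all Marcinkiewicz targets. He worked with the operator
$$H_\alpha^\beta f(t)=\int_{t^\beta}^1f(s)s^{\alpha-1}\,ds,\qquad\text{where }\ \alpha+1/\beta\ge1.$$
Cianchi and Musil [6] treated Orlicz targets and expressed the answer through a Boyd index. Musil, Pick and Takáč [15] proved a general *principal alternative*, recalled in Section 2. They deduced that nonexistence passes from a Marcinkiewicz target to every target with the same fundamental function. See also Beránek [3] for Maz'ya classes.

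In our setting $\alpha=m/n$ and $\beta=n/d$, so the restriction $\alpha+1/\beta\ge1$ means $d\ge n-m$. It excludes, for instance, traces of first-order Sobolev functions on curves in $\mathbb R^3$. When $d<n-m$, the embedding is no longer governed by $H_\alpha^\beta$.

For that range Cianchi, Pick and Slavíková [9] gave sufficient one-dimensional conditions, based on an endpoint inequality of Korobkov and Kristensen [12]; see also [10, 13]. They also showed that their conditions cannot be necessary without further information on $\mu$. We show that the following information suffices for an exact characterization:
$$\mu\Bigl(\Bigl\{x:\ \liminf_{r\to0^+}r^{-d}\mu(\mathbb B(x,r))>0\Bigr\}\Bigr)>0.\tag{N}$$
Every Ahlfors $d$-regular measure satisfies (F) and (N). In particular, so does surface measure on a compact $d$-dimensional submanifold.

A single family of operators covers both ranges. Let
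$$0<\alpha<1,\qquad\beta>0,\qquad1\le p<1/\alpha,\tag{1.1}$$
and let $p'$ be the conjugate exponent. For $g\in L^1(0,1)$, with $g^*=0$ on $[1,\infty)$, put
$$Tg(s)=s^{\alpha-1}\int_0^{s^{1/\beta}}g^*(t)\,dt,\qquad R_pg(s)=s^{-1/p'}\|Tg\|_{L^{p'}(s,\infty)}.$$
We call a pair $(X,Y)$ of r.i. spaces **$p$-admissible** if
$$\|R_pg\|_{X'(0,1)}\lesssim\|g\|_{Y'(0,1)},\qquad g\in Y'(0,1).$$
A pair is $1$-admissible exactly when $H_\alpha^\beta\colon X\to Y$ (Lemma 3.1). Below, $i_B$ and $I_B$ denote the lower and upper Boyd indices of $L^B$.

**Theorem A.** *Assume (1.1). Let $Y$ be an r.i. space with fundamental function $\varphi$, and let $L^B$ be the Orlicz space whose fundamental function is equivalent to*
$$\psi(t)=t^{1/p}\sup_{t\le s\le1}\varphi(s^{1/\beta})\,s^{\alpha-1/p}.$$
*The following statements are equivalent.*

1. *There is a largest Orlicz space $L^A$ such that $(L^A,Y)$ is $p$-admissible.*
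2. *The pair $(L^B,Y)$ is $p$-admissible.*
3. *Both of the following conditions hold:*
   - *(a) $I_B<1/\alpha$ and, if $p>1$, also $i_B>p$;*
   - *(b) $\|g\|_{Y(0,1)}\lesssim\|s^{-\alpha}g^*(s^{1/\beta})\|_{L^B(0,1)}$ for all measurable $g$.*

*When they hold, the largest space is $L^B$.*

*If $p>1$, then (a) holds if and only if, for some $\varepsilon>0$, the function $t^{-\varepsilon}\varphi(t)$ is almost increasing and $t^{\varepsilon-\beta(1/p-\alpha)}\varphi(t)$ is almost decreasing. In that case $\psi(t)\simeq t^\alpha\varphi(t^{1/\beta})$.*

*If $\alpha p+1/\beta\ge1$ and $Y$ is a Marcinkiewicz endpoint space or an Orlicz space, then (a) implies (b).*

The existence criteria of [14] and [6] for $H_\alpha^\beta$ are the case $p=1$, $\alpha+1/\beta\ge1$ of the last assertion. For these parameters the necessity of (a) for general $Y$ follows from [6, 15], and condition (b) is what turns it into a characterization. The norm in (b) is of the Orlicz–Lorentz type used by Cianchi [5].

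The main advance is the case $p>1$, where an obstruction appears at the lower index. The next theorem connects this case with Sobolev spaces.

**Theorem B.** *Let $\mu$ satisfy (F) and (N), and set*
$$\alpha=\frac mn,\qquad\beta=\frac nd,\qquad p=\max\Bigl\{1,\frac{n-d}m\Bigr\}.$$
*For r.i. spaces $X$ and $Y$, the embedding $W^mX(\Omega)\hookrightarrow Y(\overline\Omega,\mu)$ holds if and only if $(X,Y)$ is $p$-admissible. For $d<n-m$ this condition reads*
$$\biggl\|\Bigl(\frac1s\int_{s^{d/n}}^\infty g^{**}(t)^{p'}\,dt\Bigr)^{1/p'}\biggr\|_{X'(0,1)}\lesssim\|g\|_{Y'(0,1)}.$$
*The "if" part does not need (N).*

For $d\ge n-m$ this is known from [9]. For $d<n-m$, the "if" part is a dual form of the interpolation approach of [9], and the "only if" part is, to our knowledge, new. Theorems A and B together answer the opening question for every $d\in(0,n]$ and every r.i. target. Section 5.3 shows that (N) cannot be replaced by a lower bound at one point.

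We also describe the optimal r.i. spaces.

**Theorem C.** *Assume (1.1) and let $Y$ be an r.i. space. The largest r.i. space $X$ for which $(X,Y)$ is $p$-admissible is the space $X_Y$ with norm*
$$\|f\|_{X_Y}=\sup_{\|g\|_{Y'}\le1}\int_0^1f^*(s)R_pg(s)\,ds.$$
*Suppose further that $p>1$ and $\alpha p+1/\beta=1$, as in Theorem B with $d<n-m$. Then*
$$\varphi_{X_Y}(t)\simeq\sup\bigl\{\|h\|_Y:\ \|h\|_{L^\infty}\le t^\alpha,\ \|h\|_{L^p}\le t^{1/p}\bigr\}.$$
*Moreover, an r.i. space $X$ is the first member of some $p$-admissible pair if and only if $X\hookrightarrow L^{p,1}$. Its smallest partner $Y$ is then given by $\|g\|_{Y'}=\|R_pg\|_{X'}$.*

Section 2 fixes notation. Theorems B and C are proved in Section 3, and Theorem A in Section 4. Section 5 contains examples.

## 2. Function spaces

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the variables and functions being quantified over. We write $a\simeq b$ if $a\lesssim b\lesssim a$. A positive function $v$ on $(0,1]$ is *almost increasing* if $v(s)\lesssim v(t)$ for $s\le t$. It is *almost decreasing* if $1/v$ is almost increasing.

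### 2.1. Rearrangement-invariant spaces

We follow [2], so r.i. spaces have the Fatou property and $X''=X$. They are defined over $(0,1)$ and transferred to other finite nonatomic measure spaces through the nonincreasing rearrangement $f^*$, taken with respect to the normalized measure. We put $f^{**}(t)=t^{-1}\int_0^tf^*$.

We use the Hardy–Littlewood inequality, the subadditivity of $f\mapsto f^{**}$, and the fact that $f^{**}\le g^{**}$ implies $\|f\|_X\le\|g\|_X$. The fundamental function $\varphi_X(t)=\|\chi_{(0,t)}\|_X$ is quasiconcave and satisfies
$$\varphi_X(t)\varphi_{X'}(t)=t,\qquad\varphi_X(t)=\sup_{\|g\|_{X'}\le1}\int_0^tg^*.$$
The Marcinkiewicz endpoint space with fundamental function $\varphi$ has norm $\sup_{0<t<1}\varphi(t)f^{**}(t)$.

For $\lambda>0$, let $D_\lambda f(s)=f(\lambda s)$ if $\lambda s<1$, and $D_\lambda f(s)=0$ otherwise. Each $D_\lambda$ is bounded on every r.i. space.

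Put $\mathcal Du=\sum_{k=0}^m|\nabla^ku|$ and $\|u\|_{W^mX(\Omega)}=\|\mathcal Du\|_{X(\Omega)}$. The notation $W^mX(\Omega)\hookrightarrow Y(\overline\Omega,\mu)$ means that
$$\|u\|_{Y(\overline\Omega,\mu)}\lesssim\|u\|_{W^mX(\Omega)},\qquad u\in W^mX(\Omega)\cap C(\overline\Omega).$$
Discontinuous functions are discussed in Remark 3.5.

### 2.2. Orlicz spaces

A Young function is a convex, left-continuous function $A\colon[0,\infty)\to[0,\infty]$ with $A(0)=0$ that is not identically $0$ or $\infty$ on $(0,\infty)$. Thus $L^1$ and $L^\infty$ count as Orlicz spaces. We use the Luxemburg norm and write $\varphi_A$ for its fundamental function. Directly from the definition,
$$A(x)\le1/t\iff x\,\varphi_A(t)\le1,\qquad x\ge0,\ 0<t\le1.\tag{2.1}$$

The following facts are standard.

- The associate space of $L^A$ is $L^{\widetilde A}$, with equivalent norms, where $\widetilde A$ is the complementary function.
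- We have $L^A\hookrightarrow L^B$ if and only if $\varphi_B\lesssim\varphi_A$.
- Every quasiconcave function on $(0,1]$ is equivalent to some $\varphi_B$.

The Boyd indices are
$$i_B=\sup\{q>0:t^{-1/q}\varphi_B(t)\text{ is almost decreasing}\},$$
$$I_B=\inf\{q>0:t^{-1/q}\varphi_B(t)\text{ is almost increasing}\}.$$

We need the following part of the principal alternative.

**Theorem 2.1** (Musil, Pick and Takáč [15]). *If there is a largest Orlicz space contained in an r.i. space $X$, then its fundamental function is equivalent to $\varphi_X$.*

The next lemma goes back to Boyd [4].

**Lemma 2.2.** *If $t^{-a}\varphi_B(t)$ is almost increasing, then $\|D_\lambda f\|_{L^B}\lesssim\lambda^{-a}\|f\|_{L^B}$ for $\lambda\ge1$. If it is almost decreasing, the same estimate holds for $0<\lambda\le1$.*

*Proof.* In both cases $\varphi_B(t/\lambda)\le C\lambda^{-a}\varphi_B(t)$ for $t\le\min\{1,\lambda\}$. Given $x$ with $B(x)<\infty$, take $t=\min\{1,\lambda,1/B(x)\}$. Two applications of (2.1) give
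$$B(\lambda^ax/C)\le\lambda/t\le\max\{1,\lambda\}+\lambda B(x).$$
The function $D_\lambda f$ vanishes outside an interval of length $\min\{1,1/\lambda\}$. Hence $\int_0^1B(|f|)\le1$ implies $\int_0^1B(\lambda^a|D_\lambda f|/C)\le2$. ∎

## 3. Proofs of Theorems B and C

From now on we assume (1.1) and write $R=R_p$ and $H=H_\alpha^\beta$. Fubini's theorem gives
$$\int_0^1g^*\,Hf=\int_0^1f\,Tg,\qquad f\ge0.\tag{3.1}$$

**Lemma 3.1.** *Let $g\in L^1(0,1)$.*

*(i) On $(0,1]$, the function $s^{1-\alpha}Rg(s)$ is nondecreasing and $s^{1/p'}Rg(s)$ is nonincreasing. Moreover, $Rg(1)=c\|g\|_{L^1}$ with $c=c(\alpha,p)\in(0,\infty)$, and*
$$sRg(s)\le\int_0^sRg\le\alpha^{-1}sRg(s).$$

*(ii) For $0<s<1$,*
$$Tg(s)\lesssim Rg(s)\lesssim\sum_{k\ge0,\ 2^ks<1}2^{k/p'}Tg(2^ks).$$

*(iii) If $(X,Y)$ is $p$-admissible, then $H\colon X\to Y$. For $p=1$ the converse also holds.*

*Proof.* (i) The second monotonicity is clear from the definition. The first one and the value of $Rg(1)$ follow from
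$$s^{1-\alpha}Rg(s)=\Bigl\|\lambda^{\alpha-1}\int_0^{(\lambda s)^{1/\beta}}g^*\Bigr\|_{L^{p'}((1,\infty),\,d\lambda)},$$
which is finite because $\alpha<1/p$. The two monotonicities give the integral estimates.

(ii) Since $t\mapsto\int_0^tg^*$ is nondecreasing and concave,
$$2^{\alpha-1}Tg(s)\le Tg(r)\le2^{1/\beta}Tg(s),\qquad s\le r\le2s.\tag{3.2}$$
So $Rg(s)$ is comparable to the $\ell^{p'}$ norm of the sequence $\{2^{k/p'}Tg(2^ks)\}_{k\ge0}$. The terms with $2^ks\ge1$ form a geometric sequence with ratio $2^{\alpha-1/p}<1$. By (3.2), the first of them is comparable to its predecessor. This proves (ii).

(iii) For $f\ge0$ the function $Hf$ is nonincreasing. Hence, by (3.1), $H\colon X\to Y$ is equivalent to $\|Tg\|_{X'}\lesssim\|g\|_{Y'}$. The first claim now follows from (ii).

If $p=1$, then $Rg(s)=Tg(r)$ for some $r\in[s,1]$. By (3.2), $Tg\gtrsim Rg(s)$ on $(r/2,r)$. Thus $Rg(s)\lesssim(Tg)^*(s/3)$, and so $\|Rg\|_{X'}\lesssim\|Tg\|_{X'}$. ∎

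For $0<s\le1$, let $\mathcal U_s$ be the set of nonnegative nonincreasing functions $h$ on $(0,1)$ with $\|h\|_{L^\infty}\le s^\alpha$ and $\|h\|_{L^p}\le s^{1/p}$. The next lemma is a form of Holmstedt's formula for the $K$-functional.

**Lemma 3.2.** *If $p>1$ and $\alpha p+1/\beta=1$, then, with $\tau=s^{1/\beta}$,*
$$sRg(s)\simeq s^{1/p}\|g^{**}\|_{L^{p'}(\tau,\infty)}\simeq\sup_{h\in\mathcal U_s}\int_0^1hg^*.$$

*Proof.* We have $Tg(r)^{p'}=r^{1/\beta-1}g^{**}(r^{1/\beta})^{p'}$, so the first relation is a change of variables.

For $t>\tau$, write $g^{**}(t)=t^{-1}\int_0^\tau g^*+t^{-1}\int_\tau^tg^*$. Hardy's inequality, the bound $g^*\le g^{**}$ and the identity $(s/\tau)^{1/p}=s^\alpha$ give
$$sRg(s)\simeq s^\alpha\int_0^\tau g^*+s^{1/p}\|g^*\|_{L^{p'}(\tau,\infty)}.\tag{3.3}$$
By Hölder's inequality, the right-hand side dominates $\int hg^*$ for every $h\in\mathcal U_s$.

Conversely, $h=s^\alpha\chi_{(0,\tau)}$ belongs to $\mathcal U_s$ and produces the first term of (3.3). For the second term we may assume $g^*(\tau)>0$. Put
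$$\gamma=\min\{g^*,g^*(\tau)\},\qquad h=s^{1/p}\bigl(\gamma/\|\gamma\|_{L^{p'}}\bigr)^{p'-1}.$$
Then $\|h\|_{L^p}=s^{1/p}$. Since $\|\gamma\|_{L^{p'}}\ge\tau^{1/p'}g^*(\tau)$, we also have $h\le(s/\tau)^{1/p}=s^\alpha$. Finally,
$$\int_0^1hg^*\ge s^{1/p}\|\gamma\|_{L^{p'}}\ge s^{1/p}\|g^*\|_{L^{p'}(\tau,\infty)}.\qquad∎$$

*Proof of Theorem C.* The function $Rg$ is nonincreasing, so $f\mapsto\int f^*Rg$ is subadditive and has the Fatou property. By Lemma 3.1(i),
$$c\|g\|_{L^1}\le Rg(s)\le c\|g\|_{L^1}s^{\alpha-1}.$$
Hence $\|\cdot\|_{X_Y}$ is an r.i. norm. Since $\|Rg\|_{X'}=\sup_{\|f\|_X\le1}\int f^*Rg$, the pair $(X,Y)$ is $p$-admissible if and only if $X\hookrightarrow X_Y$. Lemma 3.1(i) also gives
$$\varphi_{X_Y}(t)\simeq\theta(t):=t\sup_{\|g\|_{Y'}\le1}Rg(t).\tag{3.4}$$

Now let $p>1$ and $\alpha p+1/\beta=1$. Lemma 3.2 and an interchange of suprema give the formula for $\varphi_{X_Y}$.

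By the same lemma, $R\chi_{(0,1)}(s)\simeq s^{-1/p'}$. So admissibility forces $s^{-1/p'}\in X'$, that is, $X\hookrightarrow L^{p,1}$. If this embedding holds, then $\|g\|_Z=\|Rg\|_{X'}$ is an r.i. norm, because $Rg$ depends monotonically and sublinearly on $g^{**}$ and $Rg\ge c\|g\|_{L^1}$. Admissibility of $(X,Y)$ means $Y'\hookrightarrow Z$, or equivalently $Z'\hookrightarrow Y$. ∎

In the rest of this section, $\alpha,\beta,p$ are as in Theorem B. We first find separated pieces of $\mu$, one at each scale, whose neighbourhoods have small volume. Let $N_r(S)=\{x:\operatorname{dist}(x,S)<r\}$.

**Lemma 3.3.** *Assume (F) and (N). There are $x_0\in\overline\Omega$, $\delta\in(0,1/8)$, $\rho_0\in(0,1]$ and compact sets $S_i\subset\overline\Omega$, $i\ge0$, with the following properties, where $\rho_i=\rho_0\delta^i$ and $t_i=\delta^{id}$.*

*(i) $S_i\subset\{4\rho_{i+1}\le|x-x_0|\le\rho_i\}$. In particular, the sets $N_{\rho_{i+1}}(S_i)$ are pairwise disjoint.*

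*(ii) $\mu(S_i)\gtrsim t_i$ and $\mu(\bigcup_{j\ge i}S_j)\le t_{i+1}$.*

*(iii) $|N_r(S_i)|\lesssim t_ir^{n-d}$ for $0<r\le\rho_{i+1}$.*

*Proof.* For $k\in\mathbb N$, the set
$$\{x\in\overline\Omega:\ \mu(\mathbb B(x,r))\ge r^d/k\ \text{ for all }0<r\le1/k\}$$
is compact, since $x\mapsto\mu(\mathbb B(x,r))$ is upper semicontinuous. By (N), one of these sets has positive measure. Call it $S$ and put $c_0=1/k$.

The Lebesgue–Besicovitch density theorem gives $x_0\in S$ such that
$$\mu(S\cap\mathbb B(x_0,r))\ge c_0r^d/2\tag{3.5}$$
for all small $r$. Choose $\delta<1/8$ with $C_0(4\delta)^d\le c_0/4$. Then choose $\rho_0\le c_0$ so small that (3.5) holds for $r\le\rho_0$ and $C_0\rho_0^d\le\delta^d$. Set
$$S_i=S\cap\{4\rho_{i+1}\le|x-x_0|\le\rho_i\}.$$

Then $N_{\rho_{i+1}}(S_i)\subset\{3\rho_{i+1}<|x-x_0|<2\rho_i\}$, which gives (i). By (3.5) and (F), $\mu(S_i)\ge c_0\rho_i^d/4$ and $\mu(\mathbb B(x_0,\rho_i))\le t_{i+1}$. This gives (ii).

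For (iii), take a maximal $r$-separated subset of $S_i$. The balls of radius $r/3$ around its points are disjoint, lie in $\mathbb B(x_0,2\rho_i)$, and each has $\mu$-measure at least $c_0(r/3)^d$. By (F), there are at most $Ct_ir^{-d}$ of them. The concentric balls of radius $2r$ cover $N_r(S_i)$. ∎

The next lemma is the main step towards necessity. The function $G$ in it does not depend on $s$, which will allow us to add test functions belonging to different values of $s$.

**Lemma 3.4.** *Assume (F) and (N). For $g\in L^1(0,1)$, put $G=\sum_{i\ge0}g^*(t_{i+1})\chi_{S_i}$. Then $G^*\le g^*$, where $G^*$ is taken with respect to $\mu$. For every $s\in(0,1]$ there is a nonnegative $u\in C_c^\infty(\mathbb R^n)$ such that*
$$\|\mathcal Du\|_{L^\infty}\lesssim1,\qquad\|\mathcal Du\|_{L^1(\mathbb R^n)}\lesssim s,\qquad\int uG\,d\mu\gtrsim sRg(s).$$
*The constants do not depend on $g$ or $s$.*

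*Proof.* By Lemma 3.3(ii), $\mu(\{G>g^*(t_{i+1})\})\le t_{i+2}$. Hence $G^*(t)\le g^*(t_{i+1})\le g^*(t)$ for $t_{i+2}\le t<t_{i+1}$. Also $G^*(t)=0$ for $t\ge t_1$. Thus $G^*\le g^*$.

Fix a smooth $\zeta\ge0$ that equals $1$ on $\mathbb B(0,1)$ and is supported in $\mathbb B(0,2)$. Given $s$, choose $j\ge0$ with $\delta^{(j+1)n}<s\le\delta^{jn}$, and put
$$w_s(x)=\rho_j^m\,\zeta\bigl((x-x_0)/\rho_j\bigr).$$
Then $\|\mathcal Dw_s\|_{L^\infty}\lesssim1$ and $\|\mathcal Dw_s\|_{L^1}\lesssim s$. Moreover, $w_s\gtrsim s^\alpha$ on $S_i$ for every $i\ge j$.

*Case $p=1$.* Since $s^{1/\beta}\le t_j$,
$$\int w_sG\,d\mu\gtrsim s^\alpha\sum_{i\ge j}g^*(t_{i+1})t_i\ge s^\alpha\int_0^{t_j}g^*\ge sTg(s).$$
This holds for every $s\in(0,1]$. Choose $r\in[s,1]$ with $Rg(s)=Tg(r)$, and take $u=(s/r)w_r$.

*Case $p>1$.* By Lemma 3.2, there is $h\in\mathcal U_s$ with $\int hg^*\gtrsim sRg(s)$. Put
$$h_i=h(t_{i+1}),\qquad r_i=\rho_1h_i^{1/m}.$$
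For $i<j$ we have $r_i\le\rho_1s^{1/n}\le\rho_{j+1}\le\rho_{i+1}$.

If $i<j$ and $h_i>0$, let $\eta_i$ be the convolution of $\chi_{N_{r_i/2}(S_i)}$ with a standard mollifier of radius $r_i/4$. Then
$$\eta_i=1\ \text{ on }S_i,\qquad r_i^m\,\mathcal D\eta_i\lesssim\chi_{N_{r_i}(S_i)}.$$
Define
$$u=w_s+\sum_{i<j,\ h_i>0}r_i^m\eta_i.$$

The sets $N_{r_i}(S_i)$ are disjoint, so $\|\mathcal Du\|_{L^\infty}\lesssim1$. We have $r_i^{n-d}\simeq h_i^p$, and $h\ge h_i$ on $(t_{i+2},t_{i+1})$. Lemma 3.3(iii) therefore gives
$$\|\mathcal Du\|_{L^1}\lesssim s+\sum_{i<j}t_ih_i^p\lesssim s+\|h\|_{L^p}^p\lesssim s.$$

Finally, $u\gtrsim h_i$ on $S_i$ for every $i$. For $i<j$ this holds by construction, and for $i\ge j$ it follows from $h_i\le s^\alpha$. Hence
$$\int uG\,d\mu\gtrsim\sum_{i\ge0}h(t_{i+1})g^*(t_{i+1})t_i\ge\int_0^1hg^*\gtrsim sRg(s).\qquad∎$$

*Proof of Theorem B.* The explicit form of the condition for $d<n-m$ comes from Lemma 3.2.

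*Necessity.* Let $g\in Y'$, and let $f=\sum_kc_k\chi_{(0,s_k)}$ be a finite sum with $c_k>0$ and $0<s_k\le1$. Let $u_k$ be given by Lemma 3.4 for $s=s_k$, and put $u=\sum_kc_ku_k$.

The two bounds on $\mathcal Du_k$ give $\int_0^t(\mathcal Du_k)^*\lesssim\min\{t,s_k\}$. By subadditivity, $(\mathcal Du)^{**}\lesssim f^{**}$, so $\|u\|_{W^mX}\lesssim\|f\|_X$. Lemmas 3.1(i) and 3.4 and the assumed embedding now give
$$\int_0^1fRg\lesssim\sum_kc_ks_kRg(s_k)\lesssim\int uG\,d\mu\le\|u\|_{Y(\overline\Omega,\mu)}\|G\|_{Y'(\overline\Omega,\mu)}\lesssim\|f\|_X\|g\|_{Y'}.$$
By monotone convergence, this extends to all nonnegative nonincreasing $f$. Since $Rg$ is nonincreasing, we obtain $\|Rg\|_{X'}\lesssim\|g\|_{Y'}$.

*Sufficiency for $d\ge n-m$.* Here $p=1$, and admissibility gives $H_{m/n}^{n/d}\colon X\to Y$. Under (F), this implies the embedding by [9, Section 4].

*Sufficiency for $d<n-m$.* Put $F=\chi_\Omega\mathcal Du$, and let $\mathcal IF(x)=\int F(y)|x-y|^{m-n}\,dy$ be its Riesz potential. Sobolev's integral estimate [1, Lemma 4.15] and the density of smooth functions in $W^{m,1}(\Omega)$ give $|u|\lesssim\mathcal IF$ a.e. in $\Omega$.

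The mean of $|\cdot-y|^{m-n}$ over $\mathbb B(x,r)$ is at most $C|x-y|^{m-n}$. Also, $|\Omega\cap\mathbb B(x,r)|\gtrsim r^n$ for $x\in\overline\Omega$ and small $r$. Consequently,
$$\tilde u(x):=\limsup_{r\to0^+}\frac1{|\Omega\cap\mathbb B(x,r)|}\int_{\Omega\cap\mathbb B(x,r)}|u|\lesssim\mathcal IF(x)\qquad\text{for every }x\in\overline\Omega.$$
If $u\in C(\overline\Omega)$, then $\tilde u=|u|$.

The theorem of Korobkov and Kristensen [12, Theorem 1.2] states that $\mathcal I\colon L^{p,1}(\mathbb R^n)\to L^p(\mu)$ whenever $1<p<n/m$ and $\mu$ satisfies (F) with $d=n-mp$. For $E\subset\Omega$ with $|E|=s|\Omega|$, it gives $\|\mathcal I\chi_E\|_{L^p(\mu)}\lesssim s^{1/p}$. The elementary bound $\mathcal I\chi_E\lesssim s^\alpha$ holds everywhere. So the $\mu$-rearrangement of $\mathcal I\chi_E$ lies in a fixed multiple of $\mathcal U_s$.

Let $G\in Y'(\overline\Omega,\mu)$ be nonnegative, and put $g=G^*$. By the Hardy–Littlewood inequality and Lemmas 3.2 and 3.1(i),
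$$\int\mathcal I\chi_E\,G\,d\mu\lesssim sRg(s)\le\int_0^sRg.$$
Apply this to $E=\{F>\lambda\}$ and integrate over $\lambda>0$. We obtain
$$\int\tilde u\,G\,d\mu\lesssim\int_0^1F^*Rg\le\|F\|_X\|Rg\|_{X'}\lesssim\|u\|_{W^mX}\|G\|_{Y'}.$$
Taking the supremum over $G$ finishes the proof. ∎

**Remark 3.5.** Necessity used only functions from $C_c^\infty(\mathbb R^n)$. For $d<n-m$, sufficiency bounded $\tilde u$ for every $u\in W^mX(\Omega)$. The result is therefore unchanged if discontinuous functions are admitted and their traces are defined as limits of averages.

## 4. Proof of Theorem A

Let $\theta$ be as in (3.4), and put
$$\psi_0(t)=t^\alpha\varphi(t^{1/\beta})=t\sup_{\|g\|_{Y'}\le1}Tg(t),\qquad0<t\le1.$$
For $p>1$ the functions $\psi$ and $\theta$ need not be equivalent (see Section 5.2). We will show that they are equivalent whenever a largest Orlicz domain exists.

**Lemma 4.1.** *The function $t^{-\alpha}\psi(t)$ is nondecreasing and $t^{-1/p}\psi(t)$ is nonincreasing. In particular, $\psi$ is quasiconcave. Moreover:*

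*(i) $\psi_0\le\psi\lesssim\theta$, and $\psi=\theta$ if $p=1$.*

*(ii) Let $\Theta$ be $\psi$ or $\theta$. If $t^{\varepsilon-1/p}\Theta(t)$ is almost decreasing for some $\varepsilon>0$, then $\Theta\simeq\psi_0$.*

*Proof.* The second monotonicity is clear. As in [14, Lemma 3.2], the first one follows from
$$t^{-\alpha}\psi(t)=\sup_{0<s\le1}\varphi(s^{1/\beta})\min\{1,t/s\}^{1/p-\alpha}.$$

(i) We have $\psi(t)=\sup_{t\le s\le1}(t/s)^{1/p}\psi_0(s)\ge\psi_0(t)$. By Lemma 3.1, $\psi_0\lesssim\theta$ and $t^{-1/p}\theta(t)$ is nonincreasing. Hence $\psi\lesssim\theta$. If $p=1$, then $Rg(t)=\sup_{t\le s\le1}Tg(s)$, and interchanging the suprema gives $\theta=\psi$.

(ii) By (i) and Lemma 3.1(ii),
$$\Theta(t)\lesssim\sum_{k\ge0,\ 2^kt<1}2^{-k/p}\psi_0(2^kt),\qquad0<t<1.$$
Fix $N\in\mathbb N$. For $k\le N$, use $\psi_0(2^kt)\le2^{k(\alpha+1/\beta)}\psi_0(t)$. For $k>N$, use $\psi_0(2^kt)\lesssim\Theta(2^kt)\lesssim2^{k(1/p-\varepsilon)}\Theta(t)$. This gives
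$$\Theta(t)\le C_N\psi_0(t)+C2^{-\varepsilon N}\Theta(t),$$
with $C$ independent of $N$. Since $\Theta(t)$ is finite, the last term can be absorbed when $N$ is large. ∎

The next theorem produces both index conditions by the same argument. It needs no $\Delta_2$ assumption.

**Theorem 4.2.** *Suppose that $(L^A,Y)$ is $p$-admissible and $\varphi_A\simeq\theta$. Then there is $\varepsilon>0$ such that $t^{-\alpha-\varepsilon}\theta(t)$ is almost increasing and, if $p>1$, $t^{\varepsilon-1/p}\theta(t)$ is almost decreasing.*

*Proof.* Put
$$w(t)=\theta(t)/t=\sup_{\|g\|_{Y'}\le1}Rg(t).$$
Then $\varphi_{\widetilde A}\simeq1/w$. By admissibility and (2.1), there is $K\ge1$ such that
$$\int_0^1\widetilde A(Rg/K)\le1\quad\text{if }\|g\|_{Y'}\le1,\qquad\widetilde A(Kw(t))>\frac1t\quad\text{if }0<t\le1.\tag{4.1}$$

Let $\kappa=1-\alpha$, or let $\kappa=1/p'$ if $p>1$. In either case $\kappa>0$. By Lemma 3.1(i), the functions $t^\kappa Rg(t)$ are all monotone in the same direction, and so is $v(t)=t^\kappa w(t)$. Set
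$$L=(4K^2)^{1/\kappa},\qquad N=2Le^L.$$
We claim that
$$\max_Jv>2\min_Jv\qquad\text{for every interval }J=[a,Na]\subset(0,1].\tag{4.2}$$

Suppose that this fails for some $J$. Let $b$ be an endpoint of $J$ at which $v$ is smallest, namely $b=a$ for the first choice of $\kappa$ and $b=Na$ for the second. Choose $g$ with $\|g\|_{Y'}\le1$ and $Rg(b)\ge w(b)/2$. By monotonicity, $t^\kappa Rg(t)\ge v(b)/2$ throughout $J$. For $a\le t\le Na/L$ we then have
$$w(Lt)\le2(Lt)^{-\kappa}v(b)\le4L^{-\kappa}Rg(t)=K^{-2}Rg(t).$$
Now (4.1) gives
$$1\ge\int_a^{Na/L}\widetilde A\bigl(Kw(Lt)\bigr)\,dt\ge\int_a^{Na/L}\frac{dt}{Lt}=\frac{L+\log2}L>1.$$
This contradiction proves (4.2).

Define $\varepsilon$ by $N^\varepsilon=2$ and iterate (4.2). For $\kappa=1-\alpha$, the function $v=t^{-\alpha}\theta$ is nondecreasing, and we find that $t^{-\varepsilon}v$ is almost increasing. For $\kappa=1/p'$, the function $v=t^{-1/p}\theta$ is nonincreasing, and we find that $t^\varepsilon v$ is almost decreasing. The smaller of the two values of $\varepsilon$ serves for both statements. ∎

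*Proof of Theorem A.*

**(2)⇒(1).** Let $(L^A,Y)$ be $p$-admissible. By Theorem C, $L^A\hookrightarrow X_Y$. Hence $\varphi_B\simeq\psi\lesssim\theta\lesssim\varphi_A$, and so $L^A\hookrightarrow L^B$. Thus $L^B$ is the largest space.

**(1)⇒(3).** By Theorem C, the largest space $L^A$ is the largest Orlicz space contained in $X_Y$. Theorem 2.1 gives $\varphi_A\simeq\theta$, so Theorem 4.2 applies. Lemma 4.1 then gives $\theta\simeq\psi$: use part (i) if $p=1$, and parts (i) and (ii) if $p>1$. Therefore $L^A=L^B$ and (a) holds. By Lemma 3.1(iii), $H\colon L^B\to Y$.

To prove (b), put $f(s)=s^{-\alpha}g^*(s^{1/\beta})$. If $2t^\beta<1$, then
$$H(D_{1/2}f)(t)\ge2^\alpha\int_{t^\beta}^{2t^\beta}g^*\bigl((s/2)^{1/\beta}\bigr)\frac{ds}s\ge(\log2)\,g^*(t).$$
Since $g^*$ is nonincreasing and dilations are bounded,
$$\|g\|_Y\lesssim\|g^*\chi_{(0,2^{-1/\beta})}\|_Y\lesssim\|H(D_{1/2}f)\|_Y\lesssim\|f\|_{L^B}.$$

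**(3)⇒(2).** Let $f\ge0$. The function $Hf$ is nonincreasing, and
$$s^{-\alpha}Hf(s^{1/\beta})=\int_1^\infty D_\lambda f(s)\,\lambda^{\alpha-1}\,d\lambda.$$
By (b), Minkowski's inequality, the condition $I_B<1/\alpha$ and Lemma 2.2, there is $\varepsilon>0$ such that
$$\|Hf\|_Y\lesssim\|f\|_{L^B}\int_1^\infty\lambda^{-\varepsilon-1}\,d\lambda\lesssim\|f\|_{L^B}.$$
If $p=1$, this is (2) by Lemma 3.1(iii).

Let $p>1$, and put $Pf=\sum_{k\ge0}2^{-k/p}D_{2^{-k}}f$. Since $i_B>p$, Lemma 2.2 shows that $P$ is bounded on $L^B$. Lemma 3.1(ii), a change of variables and (3.1) give
$$\int_0^1fRg\lesssim\int_0^1Pf\,Tg=\int_0^1g^*\,H(Pf)\lesssim\|f\|_{L^B}\|g\|_{Y'}.$$
This is (2).

**Condition (a) for $p>1$.** If (a) holds, then $\psi\simeq\psi_0$ by Lemma 4.1(ii). Written for $\psi_0$, the two index conditions are the stated conditions on $\varphi$. Conversely, those conditions make the supremum defining $\psi(t)$ comparable to its value at $s=t$. Hence $\psi\simeq\psi_0$, and (a) follows.

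**The last assertion.** Assume (a) and $\alpha p+1/\beta\ge1$. Let $f(s)=s^{-\alpha}g^*(s^{1/\beta})$ satisfy $\|f\|_{L^B}\le1$. We must show that $\|g\|_Y\lesssim1$. Note that $f$ is nonincreasing.

*Marcinkiewicz targets.* For $0<\sigma<1$ we claim that
$$\int_0^{\sigma^{1/\beta}}g^*=\frac1\beta\int_0^\sigma f(s)s^{\alpha+1/\beta-1}\,ds\lesssim\frac{\sigma^{\alpha+1/\beta}}{\psi(\sigma)}\le\frac{\sigma^{1/\beta}}{\varphi(\sigma^{1/\beta})}.$$
Only the middle inequality needs proof.

- If $p=1$, it follows from $\alpha+1/\beta-1\ge0$ and $\int_0^\sigma f\lesssim\sigma/\psi(\sigma)$.
- If $p>1$, it follows from $f(s)\lesssim1/\psi(s)\le(\sigma/s)^{1/p}/\psi(\sigma)$ and $\alpha+1/\beta-1/p\ge(1-\alpha p)/p'>0$.

Thus $\varphi g^{**}\lesssim1$, as required.

*Orlicz targets.* Let $Y=L^A$, so that $\varphi=\varphi_A$. The function $t^{-1/p}\varphi(t)$ is almost decreasing. For $p=1$ this is quasiconcavity. For $p>1$ it follows from (a), because $\beta(1/p-\alpha)\le1/p$.

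Fix $t\in(0,1)$, and put
$$s=t^\beta,\qquad\sigma=\frac1{\max\{1,B(f(s))\}}.$$
Since $sB(f(s))\le\int_0^1B(f)\le1$, we have $s\le\sigma\le1$. By (2.1), $f(s)\lesssim1/\psi(\sigma)$, and therefore
$$g^*(t)\lesssim\frac{(s/\sigma)^\alpha}{\varphi(\sigma^{1/\beta})}.$$

Let $\tau=\min\{1,\sigma^{1/\beta}(\sigma/s)^{\alpha p}\}$. Then $\tau\ge\sigma^{1/\beta}$ and $\varphi(\tau)\lesssim(\sigma/s)^\alpha\varphi(\sigma^{1/\beta})$. Hence $g^*(t)\varphi(\tau)\le C$, and (2.1) gives
$$A\bigl(g^*(t)/C\bigr)\le\frac1\tau\le1+s^{-1/\beta}\Bigl(\frac s\sigma\Bigr)^{\alpha p+1/\beta}\le1+s^{1-1/\beta}\bigl(1+B(f(s))\bigr).$$
Since $dt=\beta^{-1}s^{1/\beta-1}\,ds$, integration yields $\int_0^1A(g^*/C)\le1+2/\beta$. Thus $\|g\|_Y\lesssim1$. ∎

**Remark 4.3.** The sum of two Orlicz spaces is an Orlicz space. So if the conditions of Theorem A fail, every admissible Orlicz domain is strictly contained in another one.

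## 5. Examples and applications

Throughout this section, $d<n-m$, $p=(n-d)/m$ and $\ell(t)=\log(e/t)$. Here $\beta(1/p-\alpha)=1/p$. In Sections 5.1 and 5.2 we assume (F) and (N).

### 5.1. Orlicz and Lorentz–Zygmund targets

Theorems A and B give the following counterpart of the results of [14] and [6].

**Corollary 5.1.** *Let $Y$ be the Orlicz space $L^A$, or the Marcinkiewicz endpoint space with fundamental function $\varphi_A$. There is a largest Orlicz space $L^B$ with $W^mL^B(\Omega)\hookrightarrow Y(\overline\Omega,\mu)$ if and only if*
$$\frac{n-d}m<i_A\le I_A<\infty.$$
*In that case $B^{-1}(t)\simeq t^{m/n}A^{-1}(t^{d/n})$ for large $t$.*

**Example 5.2.** Let $1<r<\infty$, $1\le q\le\infty$ and $\gamma\in\mathbb R$. Let $Y=L^{r,q;\gamma}$, whose norm is equivalent to $\|t^{1/r-1/q}\ell(t)^\gamma g^*(t)\|_{L^q(0,1)}$.

Then $\varphi(t)\simeq t^{1/r}\ell(t)^\gamma$, so (a) holds exactly when $r>p$. In that case
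$$L^B=L^\sigma\log^{\gamma\sigma}L,\qquad\sigma=\frac{nr}{d+mr}.$$
After a change of variables, the right-hand side of (b) is equivalent to the norm of $L^{r,\sigma;\gamma}$. So (b) holds exactly when $q\ge\sigma$.

The table collects these conclusions and some special cases of Corollary 5.1.

| Target | Parameters | Largest Orlicz domain |
|---|---|---|
| $L^r$ | $p<r<\infty$ | $L^\sigma$ |
| $L^r$ | $1\le r\le p$ or $r=\infty$ | none |
| $L^{r,q;\gamma}$ | $p<r<\infty$, $q\ge\sigma$ | $L^\sigma\log^{\gamma\sigma}L$ |
| $L^{r,q;\gamma}$ | $1<r\le p$ or $q<\sigma$ | none |
| $\exp L^\gamma$ | $\gamma>0$ | none |

The failure for small $r$ has no analogue when $d\ge n-m$. In that range every $L^r$ with $1\le r<\infty$ has a largest Orlicz domain.

### 5.2. The fundamental function of the optimal domain

For $p=1$, Lemma 4.1(i) shows that $\varphi_{X_Y}$ is determined by $\varphi_Y$, as observed in [15]. This fails for $d<n-m$. The spaces $Y=L^{p,q}$ have equivalent fundamental functions for all $q$, but Theorem C gives
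$$\varphi_{X_Y}(t)\simeq\begin{cases}t^{1/p},&q\ge p,\\ t^{1/p}\ell(t)^{1/q-1/p},&1\le q<p.\end{cases}$$

To see this, put $\tau=t^{d/n}$. For $q\ge p$, use $L^p\hookrightarrow L^{p,q}$ for the upper bound and $h=t^\alpha\chi_{(0,\tau)}$ for the lower bound. For $q<p$, the upper bound follows from $h\le t^\alpha$ on $(0,\tau)$ and Hölder's inequality on $(\tau,1)$. The lower bound is given by
$$h(s)=t^{1/p}\ell(\tau)^{-1/p}\max\{s,\tau\}^{-1/p}.$$

### 5.3. The role of condition (N)

The sufficiency part of Theorem B uses only (F). So an embedding that holds for one measure satisfying (F) and (N) holds for every measure satisfying (F) with the same $d$. It was pointed out in [9] that Hausdorff measure on a $d$-plane typically admits the weakest targets. Theorem B shows that this is so for every pair of r.i. spaces, and that every Ahlfors $d$-regular measure is extremal in the same way.

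For $d\ge n-m$, a lower bound on $\mu$ at a single point is enough for necessity [9]. For $d<n-m$, it is not enough for Theorem B or Corollary 5.1. Following [9], take $x_0\in\Omega$ and $d\mu=c|x-x_0|^{d-n}\,dx$ on $\Omega$. This measure satisfies (F), and $\mu(\mathbb B(x_0,r))\simeq r^d$ for small $r$.

Since $mp=n-d<n$, the Hardy–Rellich inequality gives $W^mL^p(\Omega)\hookrightarrow L^p(\overline\Omega,\mu)$. Testing with $\rho^m\zeta((x-x_0)/\rho)$ shows that every Orlicz domain $L^A$ for this target satisfies $\varphi_A(t)\gtrsim t^{1/p}$. Hence $L^p$ is the largest Orlicz domain for this measure. Under (N), the same target has none.
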